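\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
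\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ps}{\sigma}
\newcommand{\tps}{\tilde\sigma}
\newcommand{\per}{\mathrm{per}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{I\!H}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\img}{image}

\title{Semiclassical Hodge theory beyond normal crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindberg and Pym put a mixed Hodge structure on the K-theory of a Poisson
manifold that is compactified by a normal crossings Poisson divisor. We
construct such a structure for the complement of any Cartier Poisson divisor in
any projective Poisson variety, with no restriction on the singularities. In the
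normal crossings case we prove that the structure is independent of the
algebraic compactification, which answers a question of theirs, and that it is
functorial for all algebraic Poisson maps. We also show that there is no
functorial extension to all smooth Poisson varieties: functoriality already
fails for an affine fourfold whose boundary divisor has four nodes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
The two-periodic cohomology of a smooth complex variety $U$,
\[
\K^n(U) := \bigoplus_{j\in\ZZ} H^{n+2j}(U;\RR)(j),
\]
is the real form of its topological K-theory, and it inherits a mixed Hodge
structure from Deligne's~\cite{Del71}. Kontsevich~\cite{Kon08} observed that a
Poisson bivector $\ps$ deforms the Hodge filtration, essentially by applying the
exponential $e^{\iota_\ps}$ of the contraction operator to differential forms.
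He proposed to compute deformation quantizations from the resulting periods. On
compact manifolds the deformed filtration is closely related to the Hodge
decomposition of generalized complex geometry~\cite{Cav06,Gua04}.

For open varieties, the basic result is due to Lindberg and
Pym~\cite[Theorem A]{LP24}. They show that the deformed filtration defines a
mixed Hodge structure when $U=X\setminus D$, where $X$ is a compact K\"ahler
Poisson manifold and $D$ is a Poisson divisor with normal crossings. We follow
them in calling $(X,D,\ps)$ a \defn{log Poisson manifold}, or a \defn{log model}
for $U$. Their structure is functorial for maps that extend to the chosen
models.

One would like a theorem with no reference to a model: \emph{every smooth
Poisson variety has a mixed Hodge structure on its K-theory, extending that of
\cite{LP24} and functorial for all Poisson maps}. The difficulty is that a
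bivector may acquire poles under a blowup~\cite[\S8]{Pol97}. Resolution of
singularities therefore neither produces log models nor compares two of them.
Lapointe--Matviichuk--Pym--Zupancic~\cite{LMPZ26} recently obtained a partial
Poisson resolution in dimension three. One of their stated aims is to extend the
Hodge theory to singular varieties and to establish its
functoriality~\cite[\S1.3.5]{LMPZ26}.

We address both problems in all dimensions, without resolving any Poisson
structure. We also show that the statement in italics is false.

\subsection{Poisson pairs}
A \defn{Poisson pair} $(X,D,\ps)$ is a projective Poisson variety together with
a Poisson subvariety $D$ that is the support of an effective Cartier divisor.
Both $X$ and $D$ may be arbitrarily singular, and so may the \defn{interior}
$U=X\setminus D$. For singular $U$ we define $\K^n(U)$ using intersection
cohomology. Examples include projective log symplectic manifolds with any polar
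divisor, and the natural compactifications of filtered Poisson algebras
(\S\ref{sec:pairs}).

\begin{mainthm}[see Theorem~\ref{thm:pairs}]\label{thm:A}
Every Poisson pair $(X,D,\ps)$ determines a filtration $F_\ps$ on
$\K^\bullet(U)_\CC$. Together with the usual weight filtration, it defines a
mixed $\RR$-Hodge structure, with the following properties.
\begin{enumerate}
\item If $X$ is smooth and $D$ has normal crossings, it is the structure of
\cite{LP24}.
\item It is functorial for morphisms of pairs that restrict either to an open
embedding of the interiors, or to a flat map of smooth interiors.
\end{enumerate}
\end{mainthm}

When $U$ is smooth, topological K-theory supplies an integral lattice, and
Poincar\'e duality transfers the structure to compact supports.

The proof, in \S\ref{sec:hodge}, replaces logarithmic forms by the de Rham
complex of one of Saito's mixed Hodge modules~\cite{Sai88,Sai90}. The Hodge
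filtration of this module depends only on the analytic germs of $(X,D)$, so
Hamiltonian flows preserve it. This invariance turns out to be all that is
needed for $e^{\iota_\ps}$ to define a filtration by subcomplexes. Two earlier
ideas are related. Etingof--Schedler~\cite{ES10} studied singular Poisson
varieties through the action of Hamiltonian vector fields on $\cD$-modules, and
Kebekus--Schnell~\cite{KS21} used Hodge modules to control logarithmic forms on
resolutions.

\subsection{Independence of the log model}
Lindberg and Pym prove that their structure is independent of the algebraic log
model when the cohomology of $U$ is two-pure. They ask whether this holds in
general~\cite[\S4.3]{LP24}. In \S\ref{sec:functor} we prove a stronger
statement.

\begin{mainthm}[see Theorem~\ref{thm:corr} and Corollary~\ref{cor:indep}]\label{thm:B}
Let $U$ and $V$ be the interiors of log Poisson manifolds. Then every Poisson map
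$U\to V$ that is meromorphic on the compactifications induces a morphism of
mixed $\RR$-Hodge structures $\K^\bullet(V)\to\K^\bullet(U)$. So does every
meromorphic coisotropic correspondence that is proper over $U$. In particular,
the mixed Hodge structure of a smooth algebraic Poisson variety does not depend
on the choice of an algebraic log model.
\end{mainthm}

The proof pairs forms from the two models on a resolution of the graph. The
bivector has poles there, but it enters only through a pointwise identity on a
dense open set. For the diagonal, this identity is the one behind Poincar\'e
duality in \cite[\S3.10]{LP24}. In general it reflects the fact that coisotropic
submanifolds are generalized complex branes~\cite{Gua07}.

\subsection{Limits of the theory}
The generality of Theorem~\ref{thm:A} cannot be combined with the functoriality
of Theorem~\ref{thm:B}, by our construction or by any other.

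\begin{mainthm}[see Theorems~\ref{thm:sklyanin} and \ref{thm:kummer}]\label{thm:C}
\leavevmode
\begin{enumerate}
\item There is a Poisson pair $(X,D,\ps)$, with $X$ a smooth fourfold and $D$
smooth apart from four ordinary double points, whose interior $V$ is affine and
has the following property. It contains closed Poisson submanifolds $A$ and $B$,
both with log models, such that no mixed Hodge structure on $\K^{-1}(V)$ makes
both restriction maps into morphisms.
\item Theorem~\ref{thm:A} is false if the boundary is allowed to be an arbitrary
closed Poisson subvariety.
\end{enumerate}
\end{mainthm}

Thus neither the Cartier hypothesis nor the flatness hypothesis can be dropped
from Theorem~\ref{thm:A}. Moreover $V$ has no algebraic log model at all, so
Theorem~\ref{thm:A} applies to varieties that the construction of \cite{LP24}
cannot reach.

One question is left open. For general Poisson pairs, we prove invariance under
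zig-zags of morphisms that are isomorphisms on the interiors, which is the form
of invariance obtained in \cite{LP24} for log models. We do not know whether two
arbitrary pairs with the same interior always give the same structure;
Remark~\ref{rmk:lowest} gives a partial result. Note also that
Theorem~\ref{thm:A} is proved only for projective $X$, while Theorem~\ref{thm:B}
holds in the K\"ahler setting.

\section{Poisson pairs}\label{sec:pairs}

Varieties are reduced and irreducible, and manifolds are connected. Closed
subvarieties are reduced, but may be reducible or empty. A Poisson structure on a
variety is a Poisson bracket on its structure sheaf, and a Poisson subvariety is
one whose ideal is a Poisson ideal.

\begin{definition}
A \defn{Poisson pair} $(X,D,\ps)$ consists of a projective variety $X$, a Poisson
structure $\ps$ on $X$, and a closed Poisson subvariety $D$ that is the support
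of an effective Cartier divisor. A \defn{morphism}
$f:(X',D',\ps')\to(X,D,\ps)$ is a Poisson map $X'\to X$ that sends the interior
$U'=X'\setminus D'$ into $U=X\setminus D$. It is a \defn{weak equivalence} if
$U'\to U$ is an isomorphism.
\end{definition}

\begin{example}[Log symplectic manifolds]
Let $X$ be a smooth projective variety with a generically nondegenerate Poisson
structure. Its degeneracy locus $D$ is a Poisson divisor, so we obtain a Poisson
pair. This includes all projective log symplectic manifolds in the sense of
Goto~\cite{Got02}, whatever the singularities of $D$.
\end{example}

\begin{example}[Filtered Poisson algebras]
Let $R=\bigcup_{a\ge0}R_a$ be a filtered Poisson domain with $R_0=\CC$ and
$\{R_a,R_b\}\subset R_{a+b}$, whose Rees algebra $\bigoplus_a R_at^a$ is finitely
generated. The bracket extends to the Rees algebra, with degree zero and with $t$
central. Hence the projective spectrum of the Rees algebra, with the boundary
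$\{t=0\}$, is a Poisson pair with interior $\operatorname{Spec}R$.
\end{example}

\begin{example}[Sklyanin's structures]\label{ex:sklyanin}
Let $Z=\{q_0=q_1=0\}\subset\PP^3$ be a smooth complete intersection of two
quadrics. Sklyanin's bracket~\cite{Skl82}
\[
\{f,g\}=\frac{df\wedge dg\wedge dq_0\wedge dq_1}{dx_0\wedge dx_1\wedge dx_2\wedge dx_3}
\]
descends to a Poisson structure $\ps$ on $\PP^3$. Since $q_0$ and $q_1$ are
Casimirs, every quadric $Q$ in the pencil through $Z$ is a Poisson subvariety. If
$Q$ is smooth, then $\ps|_Q$ is an anticanonical section with divisor $Z$. Four
members of the pencil are cones. Their vertices lie outside $Z$, and $\ps$
vanishes there.

Fix a point $o\in Z$, and let $C$ be a second copy of the genus-one curve $Z$. For
$c\in C$, let $\ell_c$ be the line through $o$ and $c$ (the tangent line if
$c=o$). Let $Q_c$ be the unique member of the pencil that contains $\ell_c$. A
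smooth quadric contains two lines through $o$ and a cone contains one, so
$c\mapsto Q_c$ is a double cover of the pencil, branched at the four cones. Put
\[
X=\PP^3\times C,\qquad D=\{(x,c)\mid x\in Q_c\},\qquad V=X\setminus D,
\]
and give $C$ the zero Poisson structure. Then $D$ is an irreducible ample Poisson
divisor, so $(X,D,\ps)$ is a Poisson pair with affine interior. The singular
points of $D$ are the vertices of its four singular fibres. They have local
equation $y_1^2+y_2^2+y_3^2=t^2$.
\end{example}

\section{Hodge--de Rham theory}\label{sec:hodge}

We first give a criterion for a deformed filtration to be a Hodge filtration. We
then verify it for Hodge modules, and study direct images.

\subsection{Leading terms}
Let $\K=\bigoplus_j\K_j$ be a finite-dimensional graded vector space, and put
$s_j=\bigoplus_{i\le j}\K_i$. The \defn{leading term} of a nonzero vector is its
nonzero component of highest degree. For a subspace $G\subset\K$, the leading
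terms span a graded subspace $\lt G\subset\K$ of the same dimension as $G$. The
next lemma is an algebraic variant of the rescaling argument in
\cite[\S3.8]{LP24}.

\begin{lemma}\label{lem:linear}
Let $(\K,W,F)=\bigoplus_j\K_j$ be a finite direct sum of mixed $\RR$-Hodge
structures. Let $G$ be a decreasing filtration of $\K_\CC$ such that
\[
\lt(G^p\cap W_k)=F^p\cap W_k\qquad\text{for all }p,k.
\]
Then $(\K,W,G)$ is a mixed $\RR$-Hodge structure with the same Hodge numbers as
$(\K,W,F)$.
\end{lemma}

\begin{proof}
Taking dimensions in the hypothesis gives $\dim G^p\gr^W_k=\dim F^p\gr^W_k$. A
nonzero homogeneous element of $F^p\gr^W_k$ lifts to a homogeneous element of
$F^p\cap W_k$, and this is the leading term of an element of $G^p\cap W_k$.
Therefore $\lt(G^p\gr_k^W)=F^p\gr_k^W$.

Now work in $\gr^W_k$. Conjugation preserves the grading, so the leading term of
a nonzero element of $G^p\cap\overline{G^{k-p+1}}$ would lie in
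$F^p\cap\overline{F^{k-p+1}}=0$. The two subspaces have complementary dimensions,
so $G$ and $\overline G$ are $k$-opposed.
\end{proof}

\subsection{Periodization}
Let $\cC$ be a bounded complex of sheaves of $\CC$-vector spaces on a projective
variety or compact manifold, with finite-dimensional hypercohomology. Let $F$ be
a decreasing filtration of $\cC$ by subcomplexes. We call $(\cC,F)$ \defn{strict}
if all the maps $\HH^m(F^p\cC)\to\HH^m(\cC)$ are injective. Its
\defn{periodization} is the complex with the same differential given by
\[
\cC^n_\per=\bigoplus_j\cC^{n+2j},\qquad
F^p\cC_\per^n=\bigoplus_jF^{p+j}\cC^{n+2j}.
\]
The hypercohomology of $\cC_\per$ is $\K^n=\bigoplus_j\HH^{n+2j}(\cC)$. We grade
both by $j$, so that $s_j\cC_\per$ is a subcomplex.

\begin{definition}
A \defn{deformation} of $F$ is a filtration of $\cC_\per$ by subcomplexes $G^p$
that locally has the form $e^\iota F^p\cC_\per$, for some linear operator $\iota$
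of degree $-2$ on the graded sheaf $\cC$.
\end{definition}

The operator $e^\iota$ preserves $s_\bullet$ and is the identity on $\gr^s$.
Hence a deformation fits into exact sequences of complexes
\begin{equation}\label{eq:ses}
0\to s_{j-1}G^p\to s_jG^p\to F^{p+j}\cC[2j]\to0.
\end{equation}

\begin{lemma}\label{lem:degen}
Let $G$ be a deformation of a strict filtration $F$. Then $\HH^n(G^p)\to\K^n$ is
injective, and its image $G^p\K^n$ satisfies
\[
\lt(G^p\K^n)=F^p\K^n,\qquad G^p\K^n\cap s_j=\img\HH^n(s_jG^p).
\]
\end{lemma}

\begin{proof}
The sequence \eqref{eq:ses} maps to the split sequence
\[
0\to s_{j-1}\cC_\per\to s_j\cC_\per\to\cC[2j]\to0.
\]
Fix $n$. For $j\ll0$ we have $\HH^n(s_jG^p)=0$. By strictness and induction on
$j$, the map $\HH^n(s_jG^p)\to s_j\K^n$ is injective for all $j$. This holds for
every $n$, and the connecting maps of the split sequence vanish, so those of
\eqref{eq:ses} vanish too. Hence the image of $\HH^n(s_jG^p)$ has leading terms
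$F^p\K^n\cap s_j$.

For $j\gg0$ we have $\HH^n(s_jG^p)=\HH^n(G^p)$, because $\cC$ is bounded and the
space has finite cohomological dimension. This gives injectivity and the first
formula. The second follows by comparing dimensions.
\end{proof}

\begin{example}\label{ex:LP}
Let $(X,D,\ps)$ be a log Poisson manifold. The complex $\Omega_X^\bullet(\log D)$
computes $H^\bullet(U)$, and its filtration by form degree is
strict~\cite{Del71}. By Serre duality, the same is true of
$\Omega_X^\bullet(\log D)(-D)$, which computes $H_c^\bullet(U)$. On both
complexes, $F_\ps=e^{\iota_\ps}F$ is a deformation of $F$. The induced
filtrations on $\K^n(U)$ and $\K^n_c(U)$ are those of \cite[\S3.4, \S3.9]{LP24},
with the periodicity variable set equal to one.
\end{example}

\subsection{Hodge modules}
Let $X$ be a projective variety, embedded in a smooth projective variety $P$ with
ideal $\cI_X$. A mixed Hodge module $M$ on $X$ has an underlying left
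$\cD_P$-module with a good filtration $F_\bullet M$. We index this filtration so
that the de Rham complex is filtered by
\[
\DR(M)=(\Omega_P^\bullet\otimes M)[\dim P],\qquad
F^p(\Omega_P^k\otimes M)=\Omega_P^k\otimes F_{k-p}M.
\]
We use the following results of Saito.
\begin{enumerate}
\item[(S1)] We have $\cI_X\cdot F_lM\subset F_{l-1}M$ \cite[Lemme 3.2.6]{Sai88}.

\item[(S2)] For a projective morphism $f$, the filtered direct image of $(M,F)$ is
strict, and its cohomology modules underlie the mixed Hodge modules $\cH^if_*M$.
In particular, $(\DR(M),F)$ is strict. Its hypercohomology $H^m(X,M)$ is a mixed
Hodge structure, functorial in $M$, and $W_kH^m(X,M)$ is the image of
$H^m(X,W_{k-m}M)$ \cite[2.14, 2.15]{Sai90}.

\item[(S3)] Let $j:U\to X$ be the complement of an effective Cartier divisor with
support $D$, and put $d=\dim U$. Then $M_U:=j_*\IC_U$ is a mixed Hodge module
with $H^{m-d}(X,M_U)=\IH^m(U)$. For smooth $U$ this gives Deligne's mixed Hodge
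structure. Near any point, the analytic filtered $\cD_P$-module of $M_U$ is
canonically determined by the analytic germ of $(P,X,D)$. This is the uniqueness
of extensions with strict support, and of $j_*$ across a principal divisor
\cite[3.21, 2.11]{Sai90}. The construction commutes with taking the product with
a smooth variety.

\item[(S4)] If $X=P$ and $D$ has normal crossings, then $M_U=\cO_X(*D)$ with
$F_lM_U=F_l\cD_X\cdot\cO_X(D)$ \cite[\S3]{Sai90}.
\end{enumerate}

\subsection{The Poisson--Hodge filtration}
Now let $\ps$ be a Poisson structure on $X$. It defines a section of
$\wedge^2\cT_P|_X$. A \defn{lift} of $\ps$ is a bivector field $\tps$ on an open
subset of $P$ that restricts to this section. Lifts exist on every affine open
set, and two lifts differ by a section of $\cI_X\cdot\wedge^2\cT_P$. A lift need
not be Poisson. However, the Jacobi identity on $X$ gives
\begin{equation}\label{eq:jacobi}
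[\tps,\tps]\in\cI_X\cdot\wedge^3\cT_P.
\end{equation}

\begin{definition}
A mixed Hodge module $M$ on $X$ is \defn{Hamiltonian} if each $F_lM$ is preserved
by the vector fields $\tps(dg,-)$, for all local functions $g$ on $P$.
\end{definition}

By (S1), this does not depend on the lift. Morphisms of mixed Hodge modules are
strict, so a submodule of a Hamiltonian module is Hamiltonian.

\begin{lemma}\label{lem:ham}
For every Poisson pair, the module $M_U$ is Hamiltonian.
\end{lemma}

\begin{proof}
We may work in the analytic topology, near a point $x\in X$. The vector field
$\xi=\tps(dg,-)$ preserves the ideals of $X$ and $D$, so its local flow $\phi_t$
preserves $X$ and $D$. Hence $\Phi(y,t)=(\phi_t(y),t)$ is an automorphism of the
germ of $(P\times\CC,X\times\CC,D\times\CC)$ at $(x,0)$. It sends $\partial_t$ to
$\partial_t+\xi$.

By (S3), the filtered module attached to this germ is the pullback of $(M_U,F)$,
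and it is isomorphic to its own transform under $\Phi$. Its filtration is
evidently preserved by $\partial_t$. It is therefore preserved by
$\partial_t+\xi$, and hence by $\xi$.
\end{proof}

A lift $\tps$ acts on $\DR(M)$ by contraction on the factor $\Omega_P^\bullet$.
This gives an $\cO_P$-linear operator $\iota_{\tps}$ of degree $-2$.

\begin{lemma}\label{lem:subcomplex}
For any mixed Hodge module $M$ on $X$, the graded subsheaves
\[
F^p_\ps\DR(M):=e^{\iota_{\tps}}F^p\DR(M)_\per
\]
are independent of the lift, and so are globally defined. If $M$ is Hamiltonian,
they are subcomplexes, and thus form a deformation of $F$.
\end{lemma}

\begin{proof}
From the definition of the periodization, an operator of degree $-2i$ or $1-2i$ on
$\DR(M)$ preserves the filtration of $\DR(M)_\per$ if it sends $F^p$ into
$F^{p-i}$ for all $p$.

Let $\tau\in\cI_X\cdot\wedge^2\cT_P$. By (S1), $\iota_\tau$ sends
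$\Omega^k\otimes F_lM$ into $\Omega^{k-2}\otimes F_{l-1}M$, and hence $F^p$ into
$F^{p-1}$. So $e^{\pm\iota_\tau}$ preserve $F^p\DR(M)_\per$. Since
$e^{\iota_{\tps+\tau}}=e^{\iota_{\tps}}e^{\iota_\tau}$, the first statement
follows.

For the second, write $\iota=\iota_{\tps}$ and choose local coordinates $x_a$ on
$P$. Up to an overall sign, the differential of $\DR(M)$ is
$\nabla=\sum_adx_a\wedge\partial_a$, where $\partial_a$ acts on the coefficients
in $M$. Put $\xi_a=\tps(dx_a,-)$. The Cartan calculus gives
\[
[\nabla,\iota]=\sum_adx_a\wedge\iota_{\partial_a\tps}-\sum_a\iota_{\partial_a}\,\xi_a,
\qquad [[\nabla,\iota],\iota]=\pm\iota_{[\tps,\tps]}.
\]
Contractions commute, so the higher commutators vanish and
\[
e^{-\iota}\nabla e^{\iota}=\nabla+[\nabla,\iota]\pm\tfrac12\iota_{[\tps,\tps]}.
\]
We must check that each term preserves $F^p\DR(M)_\per$. This is clear for
$\nabla$. Since $M$ is Hamiltonian, $[\nabla,\iota]$ sends $\Omega^k\otimes F_lM$
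into $\Omega^{k-1}\otimes F_lM$; so it has degree $-1$ and sends $F^p$ into
$F^{p-1}$. By \eqref{eq:jacobi} and (S1), the last term sends
$\Omega^k\otimes F_lM$ into $\Omega^{k-3}\otimes F_{l-1}M$; so it has degree $-3$
and sends $F^p$ into $F^{p-2}$.
\end{proof}

For Hamiltonian $M$, we obtain the \defn{Poisson--Hodge filtration} $F_\ps$ on the
complexification of
\[
\K^n(X,M):=\bigoplus_jH^{n+2j}(X,M)_\RR(j).
\]
It is preserved by morphisms of Hamiltonian modules, since these are filtered and
commute with $\iota_{\tps}$.

\begin{proposition}\label{prop:mhs}
If $M$ is Hamiltonian, then $(\K^n(X,M),W,F_\ps)$ is a mixed $\RR$-Hodge
structure. Its Hodge numbers are those of the undeformed structure.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:linear}. By (S2) and
Lemma~\ref{lem:degen}, we have $\lt F_\ps^p=F^p$. Since $W_k$ is graded, it
follows that $\lt(F^p_\ps\cap W_k)\subset F^p\cap W_k$.

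For the reverse inclusion, consider the Hamiltonian module $N=W_{k-n}M$. By (S2),
the image of $\K^n(X,N)\to\K^n(X,M)$ is
\[
\bigoplus_j\left(W_{k+2j}H^{n+2j}(X,M)\right)(j)=W_k\K^n(X,M).
\]
Let $x\in F^p\cap W_k$ be nonzero and homogeneous. Morphisms of mixed Hodge
structures are strict, so $x$ is the image of a homogeneous element
$y\in F^p\K^n(X,N)$. By Lemma~\ref{lem:degen}, $y$ is the leading term of an
element of $F^p_\ps\K^n(X,N)$. The image of that element lies in
$F^p_\ps\cap W_k$ and has leading term $x$.
\end{proof}

\subsection{Direct images}
A morphism in the derived category of Hodge modules need not respect $F_\ps$. We
show that it does when it maps to the lowest cohomology of a direct image.

Let $f:(X',\ps')\to(X,\ps)$ be a Poisson map of projective varieties. Choose
embeddings $X\subset P$ and $X'\subset P'$ in smooth projective varieties. We
regard $X'$ as a subvariety of $P'\times P$ via the graph of $f$.

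\begin{proposition}\label{prop:direct}
Let $M$ and $M'$ be Hamiltonian modules on $X\subset P$ and
$X'\subset P'\times P$. Suppose that $\cH^if_*M'=0$ for $i<r$. Then every morphism
$\phi:M[-r]\to f_*M'$ in the derived category of mixed Hodge modules induces a
morphism
\[
\K^{n-r}(X,M)\to\K^n(X',M')
\]
of the mixed $\RR$-Hodge structures of Proposition~\ref{prop:mhs}.
\end{proposition}

\begin{proof}
Only the Poisson--Hodge filtrations need attention. Let $\pr:P'\times P\to P$ be
the projection. Choose a finite affine open cover $\mathfrak V=(V_i)$ of $P'$,
with intersections $V_I$. The direct image of $M'$ is represented by the complex
of filtered $\cD_P$-modules
\[
\cK=\pr_*\check C^\bullet(\mathfrak V\times P,\ \Omega_{P'}^\bullet\otimes M')[\dim P'],
\]
where $F_l\cK$ is formed from the sheaves $\Omega_{P'}^k\otimes F_{l+k}M'$. As
filtered complexes,
$\DR(\cK)=\pr_*\check C^\bullet(\mathfrak V\times P,\DR(M'))$. The terms of
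$F^p_{\ps'}\DR(M')$ are quasi-coherent, so $R\pr_*F^p_{\ps'}\DR(M')$ is represented
by the subcomplex
\[
\cG^p:=\pr_*\check C^\bullet(\mathfrak V\times P,\ F^p_{\ps'}\DR(M'))\subset\DR(\cK)_\per.
\]

Let $P_0\subset P$ be an affine open set, with a lift $\tps$ of $\ps$. On each
$V_I\times P_0$, choose a lift of $\ps'$. Because $f$ is Poisson, its component in
$\wedge^2\cT_P$ agrees with $\tps$ along $X'$, so we may choose this component to
be $\tps$. Contracting each \v Cech component with its chosen lift gives an
operator $\iota'$ on $\DR(\cK)|_{P_0}$. It need not commute with the \v Cech
differential, but we have $\cG^p=e^{\iota'}F^p\DR(\cK)_\per$ over $P_0$. The other
components of the lifts contract at least one form on $P'$, so
\begin{equation}\label{eq:lower}
\iota'=\iota_{\tps}+\iota'',\qquad
\iota''(\Omega_P^\bullet\otimes\cK^i)\subset
\Omega_P^\bullet\otimes(\cK^{i-1}\oplus\cK^{i-2}).
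\end{equation}

Put $L=\cH^rf_*M'$, and give the truncation $\cN=\tau_{\le r}\cK$ the induced
filtration. By (S2) and the vanishing hypothesis, the projection
$\rho:\cN\to L[-r]$ restricts to a surjective quasi-isomorphism on each $F_l$. By
\eqref{eq:lower}, the operator $\iota'$ preserves $\DR(\cN)$, and
$\rho\,\iota'=\iota_{\tps}\,\rho$. Hence the subcomplex
\[
\cG_\cN^p:=\cG^p\cap\DR(\cN)_\per
\]
is locally equal to $e^{\iota'}F^p\DR(\cN)_\per$, and $\rho$ maps it onto
$F_\ps^p\DR(L)[-r]$. In particular, the latter is a subcomplex. This surjection is
a quasi-isomorphism, because it is one on $\gr^s$ by \eqref{eq:ses}, and the
filtration $s$ is finite in each degree.

Finally, $\phi$ is the composite of a morphism $M\to L$ of mixed Hodge modules,
shifted by $-r$, with the canonical map $L[-r]\to f_*M'$. The map that it induces
on periodized cohomology therefore lifts to the zig-zag
\[
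F^p_\ps\DR(M)[-r]\longrightarrow F^p_\ps\DR(L)[-r]
\stackrel{\sim}{\longleftarrow}\cG^p_\cN\longrightarrow\cG^p .
\]
Taking hypercohomology completes the proof.
\end{proof}

\subsection{The mixed Hodge structure of a pair}
For a Poisson pair with interior $U$ of dimension $d$, we set
\[
\K^n(U,\ps):=\K^{n-d}(X,M_U)=\bigoplus_j\IH^{n+2j}(U;\RR)(j),
\]
with the filtrations $W$ and $F_\ps$. The pair is left implicit in the notation.

\begin{theorem}\label{thm:pairs}
For every Poisson pair, $\K^n(U,\ps)$ is a mixed $\RR$-Hodge structure with the
same Hodge numbers as $\K^n(U,0)$. It is independent of the embedding
$X\subset P$, and it has the following properties.
\begin{enumerate}
\item If $X$ is smooth and $D$ has normal crossings, it is the structure of
\cite{LP24}.
\item Let $f:(X',D',\ps')\to(X,D,\ps)$ be a morphism of pairs. Suppose that
$U'\to U$ is an open embedding, or that it is flat and $U,U'$ are smooth. Then
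$f^*:\K^n(U,\ps)\to\K^n(U',\ps')$ is a morphism of mixed $\RR$-Hodge structures.
In particular, weak equivalences induce isomorphisms.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:ham} and
Proposition~\ref{prop:mhs}. Given embeddings of $X$ in $P$ and $P'$, apply
Proposition~\ref{prop:direct} with $f$ and $\phi$ the identity. It shows that the
filtration defined using $P$ is contained in the one defined using $P'\times P$.
They have the same dimensions, so they are equal. By symmetry, the same holds for
$P'$.

For (1), take $P=X$. By (S4), the inclusion
$\Omega_X^\bullet(\log D)\subset\Omega_X^\bullet\otimes\cO_X(*D)$ is filtered. It
is a quasi-isomorphism, and it commutes with $\iota_\ps$. So the filtration of
Example~\ref{ex:LP} is contained in ours, and again the dimensions agree.

For (2), write $g:U'\to U$ for the restriction of $f$, and put
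$e=\dim U'-\dim U$. In both cases the pullback is induced by a morphism
\[
M_U[e]\to j_*g_*\IC_{U'}=f_*M_{U'}.
\]
The fibres of $g$ have dimension at most $e$. Hence $g_*\IC_{U'}$ has no perverse
cohomology in degrees below $-e$ \cite[4.2.4]{BBD82}. The same is true of
$f_*M_{U'}$, since $j_*$ is left exact. Now apply Proposition~\ref{prop:direct}
with $r=-e$.
\end{proof}

\begin{remark}[Lattices and compact supports]\label{rmk:lattice}
Let $U$ be smooth. The de Rham, Chern character and charge lattices of
\cite[\S4.1]{LP24} depend only on $U$, and the lattice axioms do not involve the
Hodge filtration. Each of them therefore makes $\K^n(U,\ps)$ into an integral
mixed Hodge structure. We define $\K_c^{-n}(U,-\ps)$ to be the dual of
$\K^n(U,\ps)$ under the integration pairing. For log models, this agrees with
Example~\ref{ex:LP} by \eqref{eq:dual} below.
\end{remark}

\section{Functoriality for log Poisson manifolds}\label{sec:functor}

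In this section, $(X,D,\ps)$ and $(Y,E,\eta)$ are log Poisson manifolds with
interiors $U$ and $V$. They need not be algebraic. We equip $X\times Y$ with the
bivector $\pi=(-\ps)\oplus\eta$.

\subsection{Coisotropic correspondences}
\begin{definition}
A \defn{coisotropic correspondence} from $U$ to $V$ is an irreducible closed
analytic subset $\Gamma\subset X\times Y$ with the following properties.
\begin{enumerate}
\item At each smooth point of $\Gamma$, the image of $\pi$ in the second exterior
power of the normal space is zero.
\item The set $\Gamma\cap(U\times Y)$ is nonempty and is contained in
$U\times V$.
\end{enumerate}
\end{definition}

Condition (2) says that $\Gamma\cap(U\times V)$ is nonempty and proper over $U$.
Choose a projective resolution $\tilde\Gamma\to\Gamma$, with projections $a$ to $X$
and $b$ to $Y$, such that $\Delta=a^{-1}(D)$ is a normal crossings divisor. By (2),
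we have $b^{-1}(E)\subset\Delta$. We make no attempt to lift a bivector to
$\tilde\Gamma$.

Pulling back to $\tilde\Gamma\setminus\Delta$ and pushing forward along the proper
map to $U$ gives morphisms of classical mixed Hodge structures
\[
H^m(V)\to H^{m+2c}(U)(c),\qquad c=\dim U-\dim\Gamma.
\]
They assemble into a real map $\Gamma^*:\K^n(V)\to\K^n(U)$ that preserves the
weight filtration.

We compute with the Dolbeault resolutions
\[
\cA(X,D)=\cA_X^{0,\bullet}\otimes\Omega^\bullet_X(\log D),\qquad
\cA_c(X,D)=\cA(X,D)\otimes\cO_X(-D),
\]
filtered by holomorphic degree. If $\nu\in\cA(Y,E)$ and $\omega\in\cA_c(X,D)$, then
$b^*\nu\in\cA(\tilde\Gamma,\Delta)$ and $a^*\omega\in\cA_c(\tilde\Gamma,\Delta)$.
Their product is therefore a smooth form on $\tilde\Gamma$. For closed forms, the
projection formula gives
\begin{equation}\label{eq:projection}
\int_U\Gamma^*[\nu]\cup[\omega]=(2\pi\mathrm i)^c\int_{\tilde\Gamma}b^*\nu\wedge a^*\omega.
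\end{equation}

\begin{lemma}\label{lem:orth}
If $\nu\in F_\eta^p\cA(Y,E)^n_\per$ and
$\omega\in F^{1-p}_{-\ps}\cA_c(X,D)_\per^{-n}$, then
\[
\int_{\tilde\Gamma}b^*\nu\wedge a^*\omega=0.
\]
\end{lemma}

\begin{proof}
We show that the top-degree part of the integrand vanishes. By continuity, it is
enough to do so on the smooth locus of $\Gamma\cap(U\times V)$. Write
$\nu=e^{\iota_\eta}\nu_0$ and $\omega=e^{-\iota_\ps}\omega_0$, with $\nu_0\in F^p$
and $\omega_0\in F^{1-p}$. On $U\times V$ we have
\[
\nu\wedge\omega=e^{\iota_\pi}(\nu_0\wedge\omega_0).
\]
Let $g=\dim\Gamma$, and let $v_1,\dots,v_g$ be a basis for the holomorphic tangent
space of $\Gamma$ at a smooth point. Condition (1) says that
$\pi\wedge v_1\wedge\dots\wedge v_g=0$. Hence, for any form $\beta$, the
restriction of $\iota_\pi\beta$ to $\Gamma$ has no component of holomorphic degree
$g$. So $\nu\wedge\omega$ and $\nu_0\wedge\omega_0$ have the same top-degree part
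on $\Gamma$.

Consider the components of $\nu_0$ and $\omega_0$ of total degrees $n+2j$ and
$-n+2i$. Their product has degree $2g$ only if $i+j=g$. In that case its
holomorphic degree is at least $(p+j)+(1-p+i)=g+1$, so it vanishes on $\Gamma$.
\end{proof}

\begin{theorem}\label{thm:corr}
Every coisotropic correspondence induces a morphism of mixed $\RR$-Hodge
structures $\Gamma^*:\K^n(V,\eta)\to\K^n(U,\ps)$.
\end{theorem}

\begin{proof}
First apply Lemma~\ref{lem:orth} to the diagonal of $X\times X$. It shows that
$F^p_\ps\K^n(U)$ is orthogonal to $F^{1-p}_{-\ps}\K_c^{-n}(U)$ under the
integration pairing. These subspaces have complementary dimensions when $\ps=0$,
and hence for all $\ps$ by Lemma~\ref{lem:degen}. We recover the duality of
\cite[\S3.10]{LP24}:
\begin{equation}\label{eq:dual}
F^p_\ps\K^n(U)=\left(F^{1-p}_{-\ps}\K_c^{-n}(U)\right)^\perp.
\end{equation}
For general $\Gamma$, Lemma~\ref{lem:orth} and \eqref{eq:projection} show that
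$\Gamma^*F^p_\eta\K^n(V)$ lies in the right-hand side of \eqref{eq:dual}.
\end{proof}

\subsection{Poisson maps}
\begin{corollary}\label{cor:indep}
Let $f:U\to V$ be a Poisson map that extends to a meromorphic map
$X\dashrightarrow Y$. Then $f^*:\K^n(V,\eta)\to\K^n(U,\ps)$ is a morphism of mixed
$\RR$-Hodge structures.

In particular, all algebraic log models of a smooth Poisson variety define the
same mixed Hodge structure. This holds integrally, for each of the lattices in
Remark~\ref{rmk:lattice}.
\end{corollary}

\begin{proof}
The graph of a Poisson map is coisotropic, and it is closed in $U\times Y$. Its
closure $\Gamma$ is thus a coisotropic correspondence, with $\Gamma^*=f^*$. For the
second statement, take $f$ to be the identity of $U$.
\end{proof}

Meromorphy cannot be omitted, even when the brackets vanish: Deligne's structure
is not a biholomorphic invariant.

\begin{remark}\label{rmk:lowest}
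Let $(X,D,\ps)$ and $(X',D',\ps')$ be Poisson pairs with the same interior $U$.
Suppose that $X$ and $X'$ are smooth, with arbitrary boundaries. Then the two
structures agree on the lowest weight part $W_n\K^n(U)$. Indeed, by
Theorem~\ref{thm:pairs} they are quotients of $\K^n(X,\ps)$ and $\K^n(X',\ps')$,
respectively. By Theorem~\ref{thm:corr}, the graph of the birational map gives a
morphism $\K^n(X,\ps)\to\K^n(X',\ps')$, and it commutes with restriction to $U$.
\end{remark}

\section{Two counterexamples}\label{sec:counter}

\subsection{A boundary with four nodes}
We will need the first-order part of the deformation. For a log Poisson manifold,
let $\alpha\in H^3(U;\CC)$ and $\tau\in H^1(U;\CC)$. Then
\begin{equation}\label{eq:first}
\alpha+\tau\in F^0_\ps\K^{-1}(U)\quad\Longrightarrow\quad
\alpha\in F^2\ \text{ and }\ [\tau]=\iota_\ps[\alpha]\in H^1(X,\cO_X).
\end{equation}
Here $[\alpha]\in H^1(X,\Omega^2_X(\log D))$ and $[\tau]$ are the images in
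$\gr_F^2$ and $\gr_F^0$. Indeed, by Lemma~\ref{lem:degen} the class is represented
by a closed form
\[
e^{\iota_\ps}(a_3+a_1)=a_3+(\iota_\ps a_3+a_1),
\]
where $a_3\in F^2$ is a three-form and $a_1\in F^1$ is a one-form. Taking the part
of type $(0,1)$ gives \eqref{eq:first}.

We return to the pair $(X,D,\ps)$ of Example~\ref{ex:sklyanin}, with interior $V$.
Let $Q$ be a smooth quadric of the pencil, and put $C^\circ=\{c\mid Q_c\ne Q\}$.
Let $v$ be the vertex of a cone $Q_{c_0}$ of the pencil. Then $V$ contains the
closed Poisson submanifolds
\[
A=(Q\setminus Z)\times C^\circ,\qquad B=\{v\}\times(C\setminus\{c_0\}).
\]
They have log models with compactifications $Q\times C$ and $C$. The Poisson
structure on $B$ is zero.

\begin{theorem}\label{thm:sklyanin}
There is no mixed $\RR$-Hodge structure on the vector space $\K^{-1}(V)$ for which
the restrictions to $\K^{-1}(A,\ps)$ and $\K^{-1}(B,0)$ are both morphisms. In
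particular, $V$ has no algebraic log model.
\end{theorem}

\begin{proof}
Since $D$ is irreducible with nonzero class, we have $H^1(V)=H^1(X)=H^1(C)$. We
will construct a class $\alpha\in F^2H^3(V;\CC)$ such that
\begin{equation}\label{eq:nonzero}
\iota_\ps[\alpha|_A]\ne0\quad\text{in}\quad H^1(Q\times C,\cO)=H^1(C,\cO_C).
\end{equation}

\emph{Construction of $\alpha$.} Let $h$ and $\varphi$ be the classes on $X$ of a
plane in $\PP^3$ and a point of $C$. The group $H^4(X;\QQ)$ has basis
$h^2,h\varphi$. Since $[D]=2h+2\varphi$, it is also spanned by $h[D]$ and
$\varphi[D]$. Consider the surface
\[
S=\{(x,c)\mid x\in\ell_c\}\subset D.
\]
By adding rational multiples of a plane section and of a fibre of $D$, we obtain
a cycle $S'$ on $D$ that is homologous to zero in $X$. Its class in $H^4_D(X)$ lies
in $F^2$. By exactness and strictness, it is the image of a class
$\alpha\in F^2H^3(V;\CC)$ under the connecting map.

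\emph{Proof of \eqref{eq:nonzero}.} The divisor $D$ is smooth along $Z\times C$,
and $Q\times C^\circ$ meets it transversally in $Z\times C^\circ$. So the residue
of $\alpha|_A$ along $Z\times C^\circ$ is, up to a nonzero constant, the
restriction of the divisor class of $S'$.

We have $\ell_c\cap Z=\{o,c\}$. Hence $S$ cuts out on $Z\times C$ an effective
divisor whose support is the union of $\{o\}\times C$ and the diagonal. The other
two terms of $S'$ restrict to classes pulled back from the factors. Thus the
component of the residue in $H^0(Z,\Omega_Z^1)\otimes H^1(C,\cO_C)$ is a nonzero
multiple of the corresponding component of the diagonal. In particular, it is
nonzero.

The space $H^0(Q,\Omega_Q^2(\log Z))$ is spanned by the form
$\omega=(\ps|_Q)^{-1}$, and $H^1(Q,\Omega^2_Q(\log Z))=0$. By the K\"unneth
formula,
\[
[\alpha|_A]=\omega\otimes\beta+\gamma,\qquad\beta\in H^1(C,\cO_C),
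\]
where $\gamma$ has holomorphic degree one along each of $Q$ and $C$. The residue of
$\gamma$ has holomorphic degree zero along $Z$, so the previous paragraph shows
that $\beta\ne0$. Since $\ps$ is tangent to $Q$, we have $\iota_\ps\gamma=0$.
Therefore $\iota_\ps[\alpha|_A]=\pm\beta\ne0$.

\emph{Conclusion.} Suppose that $\K^{-1}(V)$ has a mixed Hodge structure as in the
statement, with Hodge filtration $G$. Since $A$ is an affine threefold,
\[
\K^{-1}(A)=H^1(A)(1)\oplus H^3(A)(2).
\]
By Lemma~\ref{lem:degen}, the projection of $\K^{-1}(A,\ps)$ to the classical mixed
Hodge structure $H^3(A)(2)$ is a morphism. So the composite
$\K^{-1}(V)\to H^3(A)(2)$ is a morphism, and is therefore strict. Its image
contains $\alpha|_A\in F^0(H^3(A)(2))$. Hence $\alpha|_A$ is the image of some
$x\in G^0$.

Let $\tau\in H^1(V;\CC)=H^1(C;\CC)$ be the degree-one component of $x$, and let
$[\tau]$ be its image in $H^1(C,\cO_C)$. On $B$ we have $x|_B=\tau|_B\in F^1H^1(B)$,
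so $[\tau]=0$. On $A$ we have $x|_A=\alpha|_A+\tau|_A\in F^0_\ps$, so $[\tau]\ne0$
by \eqref{eq:first} and \eqref{eq:nonzero}. This is a contradiction.

The last statement follows from Corollary~\ref{cor:indep}.
\end{proof}

The inclusions of $A$ and $B$ extend to morphisms of Poisson pairs. So flatness
cannot be omitted from Theorem~\ref{thm:pairs}(2). Nor can the failure be repaired
by the twist that defines the charge lattice. Indeed, $h=-\varphi$ in $H^2(V;\QQ)$,
so $h^2=0$ there, and $V$, $A$ and $B$ all have trivial $\widehat{\mathrm A}$-class.

\subsection{A boundary of codimension two}
Let $T$ be an abelian surface with a nonzero invariant bivector $\ps$. It descends
to the Kummer surface $X=T/\{\pm1\}$. The sixteen singular points of $X$ form a
Poisson subvariety $\Sigma$, and we put $U=X\setminus\Sigma$. The open embedding
$U\subset X$ extends to a Poisson map $(X,\Sigma)\to(X,\varnothing)$. If
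Theorem~\ref{thm:A} held for arbitrary Poisson boundaries, the restriction
$\K^0(X,\ps)\to\K^0(U)$ would therefore be a morphism.

\begin{theorem}\label{thm:kummer}
There is no mixed $\RR$-Hodge structure on $\K^0(U)$ for which the restriction
$\K^0(X,\ps)\to\K^0(U)$ is a morphism.
\end{theorem}

\begin{proof}
The quotient map $f:T\to X$ is finite, and $\IC_X$ is the invariant summand of
$f_*\QQ_T[2]$. By Proposition~\ref{prop:direct}, we obtain a morphism
$\K^0(X,\ps)\to\K^0(T,\ps)$. It is an isomorphism, since $-1$ acts trivially on the
even cohomology of $T$. Both sides are pure of weight zero.

The cohomology of $U$ is the invariant part of the cohomology of $T$ with its
two-torsion points removed. So the kernel of $\K^0(T,\ps)\to\K^0(U)$ is the line
spanned by the class $[\mathrm{pt}]$ of a point. If this map were a morphism, the
line would be a Hodge substructure, necessarily of type $(0,0)$. We would then have
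$[\mathrm{pt}]\in F^0_\ps$.

But if $\omega=\ps^{-1}$, then $F^1_{-\ps}\K^0(T)$ contains
$e^{-\iota_\ps}\omega=\omega-\iota_\ps\omega$. Its component $-\iota_\ps\omega$ is a
nonzero constant, so it pairs nontrivially with $[\mathrm{pt}]$. This contradicts
\eqref{eq:dual}.
\end{proof}

\end{document}
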